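\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[A Torelli theorem for degenerate Poisson structures]{A Torelli theorem for polynomially degenerate Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bischoff and Witte constructed a map from a character variety of the group $G_k$ of truncated polynomials to a moduli space of Poisson structures degenerating along a hypersurface $W$, and showed in examples that it is non-constant. We prove that it is always injective. This follows from a rigidity theorem: two hypersurface algebroids which desingularize the same Poisson structure, and have the same infinite linear holonomy, differ by an isotopy of Poisson automorphisms. We also take up the two questions posed by Bischoff and Witte. We give necessary and sufficient conditions for a Poisson structure to come from a hypersurface algebroid, and we construct compact symplectic hypersurface algebroids for which no finite cover of $W$ is a mapping torus.
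\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A standard way to study a Poisson structure which drops rank along a hypersurface $W\subset M$ is to write it as a symplectic form on a Lie algebroid. When the degeneration is linear, the algebroid is canonical. When it has order $k+1\geq 2$, the algebroid is an additional choice, which we call a \emph{lift}. One Poisson structure may have many lifts, so the invariants of a lift need not be invariants of the Poisson structure.

The relevant algebroids are the hypersurface (HS) algebroids of Bischoff, del Pino and Witte \cite{BPW}. They are classified by representations of $\pi_1(W)$ in the group $G_k$ of $k$-jets of diffeomorphisms of $(\rr,0)$. Starting from a cosymplectic structure $(a,B)$ on $W$, Bischoff and Witte \cite[Theorem 7.3]{BW} construct a map
\[
\Phi: M_k(M,W,a)\to \mathrm{Pois}(M,W,\ff)
\]
from a $G_k$-character variety to a moduli space of Poisson structures. They distinguish points in its image by means of the symplectic variation along $W$, and they draw an analogy with the Torelli theorem. However, the variation only sees the obstruction to lifting a representation to $G_{k+1}$. It vanishes for $k=2$, and for $k=3$ it can vanish on character varieties of arbitrarily large dimension.

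In this paper, we show that the Poisson structure remembers the entire representation. Two observations make this possible. First, the Poisson structure by itself carries a transverse geometry along the symplectic foliation $\ff$ of $W$, modelled on jets of the plane with bracket $\{y,z\}=z^{k+1}$. A lift is a reduction of this geometry to a finite-dimensional group. Second, there is a dichotomy for lifts with infinite linear holonomy. Either the dynamics of $\ff$ make the lift unique, or the leaf space of the universal cover is a half-line on which $\pi_1(W)$ acts by dilations. In the latter case, two lifts can be compared by following them to the infinite end of the half-line. Our results are the following.
\begin{enumerate}
\item The map $\Phi$ is injective, for every $k$ and every compact connected cosymplectic manifold $W$ (Theorem \ref{thm:torelli}). More generally, with no cosymplectic hypothesis, two lifts with the same infinite linear holonomy differ by an isotopy of Poisson automorphisms (Theorem \ref{thm:unique}). Outside an explicit class of representations, an infinite linear holonomy is itself determined by the Poisson structure.
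\item A Poisson structure has a lift of order $k+1$ if and only if it has corank $2$ along $W$, its top power vanishes there to order $k+1$, and $k$ successive obstructions in foliated cohomology can be made to vanish (Theorem \ref{thm:lift}). For $k=1$, lifts are the same as transversely affine structures on $\ff$. This is our answer to \cite[Question 8.2]{BW}. The obstructions involve no choices unless $\ff$ is defined, up to a double cover, by a closed $1$-form.
\item In every order $k+1\geq2$ and every even dimension at least $4$, there are compact HS symplectic manifolds for which no finite cover of $W$ is a mapping torus (Theorem \ref{thm:nonfibred}). This answers \cite[Question 8.1]{BW}.
\end{enumerate}

\subsubsection*{Outline of paper}
Section \ref{sec:review} collects what we need from \cite{BPW,BW}. Section \ref{sec:transverse} introduces the transverse geometry, and Section \ref{sec:lift} applies it to the existence of lifts. Section \ref{sec:unique} proves the rigidity theorem and shows by example that its hypotheses are needed. The injectivity of $\Phi$ is deduced in Section \ref{sec:torelli}. The non-fibred examples are built in Section \ref{sec:nonfibred}, and Section \ref{sec:questions} records what remains open. An appendix contains a lemma on transversely affine foliations.

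\subsubsection*{Relationship to the existing literature}
The closest work is \cite{BW}, parts of which first appeared in \cite{BPW23}. The classification of HS algebroids is due to \cite{BPW} and, independently, to Francis \cite{Francis}. Scott \cite[Section 7]{Scott} observed that a Poisson structure can be $b^k$-symplectic for different choices of jet data, and dealt with this on surfaces. For linear degenerations, where the issue does not arise, Torelli-type results can be found in \cite{MOT,MPS}. Rankin \cite{Rankin} studies lifts to general almost injective algebroids. He obtains obstructions from the isotropy Lie algebras and settles the linear case, whereas our obstructions are global.

Transversely affine foliations are classical (see \cite{Seke}), and Lemma \ref{lem:dichotomy} is a routine consequence of theorems of Reeb, Haefliger and Sacksteder. Graph manifolds with no fibred finite cover go back to Luecke and Wu \cite{LW} and Neumann \cite{Neumann}. Lemma \ref{lem:nofibre} is an instance of that theory, and we prove it only for completeness.

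\section{Review of hypersurface algebroids}\label{sec:review}
Throughout, $k\geq1$, $M$ is a manifold of dimension $2n+2$, and $W\subset M$ is a compact hypersurface without boundary. We take $W$ to be connected unless we say otherwise. We write $I$ for its vanishing ideal and $L$ for its normal bundle, so that $I^m/I^{m+1}$ is the sheaf of sections of $L^{-m}$. The group $G_k$ consists of the polynomials $a_0z+\dots+a_{k-1}z^k$ with $a_0\neq0$, under composition modulo $z^{k+1}$. Its identity component is denoted $G_k^0$.

An \emph{HS algebroid of order $k+1$} is a Lie algebroid $A$ whose anchor is invertible off $W$, has corank $1$ on $W$, and has determinant vanishing to order $k+1$ there. We identify $A$ with its sheaf of vector fields. By \cite[Proposition 1.4]{BPW}, near each point of $W$ it has the form
\[
A_z=\{X \mid X(z)\in I^{k+1}\}
\]
for a local defining function $z$ of $W$, which we call \emph{adapted} to $A$. Expanding a second defining function $z'$ in powers of $z$, we see that $A_z=A_{z'}$ if and only if $z'\equiv f(z)$ modulo $I^{k+1}$ for a locally constant $f\in G_k$.

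\subsection{Holonomy}\label{sec:hol}
Let $\tW$ be the universal cover of $W$, viewed inside the universal cover of a tubular neighbourhood, and fix a coorientation of $\tW$. Modulo $I^{k+1}$, there is a global adapted function $z$ along $\tW$ inducing this coorientation. The equation
\[
z\circ\gamma=\rho(\gamma)(z),\qquad \gamma\in\pi_1(W),
\]
defines the \emph{holonomy} $\rho:\pi_1(W)\to G_k$ up to conjugation by $G_k^0$. Its conjugacy class classifies $A$ up to isotopy \cite[Corollary 8.42]{BPW}. It is clear from the definition that this class is preserved by any germ of diffeomorphism of $(M,W)$ having a lift to the universal cover which commutes with the deck group and preserves the coorientation. In particular, it is preserved by all isotopies of the pair $(M,W)$.

The linear part $\chi:\pi_1(W)\to\rr^*$ of $\rho$ is the \emph{linear holonomy}. Following \cite{BW}, we call $A$ \emph{nice} if the image of $\chi$ is not contained in $\{\pm1\}$, that is, if it is infinite. The \emph{extension class} $e(A)\in H^2(W,L^{-k})$ is the obstruction to lifting $\rho$ to $G_{k+1}$. By \cite[Theorem 5.4]{BW}, a symplectic form on $A$ induces a symplectic foliation $\ff$ on $W$ with symplectic variation $-e(A)|_\ff$.

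\subsection{The map from the character variety}\label{sec:Phi}
Let $(a,B)$ be a cosymplectic structure on $W$: a closed $1$-form and a closed $2$-form with $a\wedge B^n$ nowhere zero. Let $A(a)$ be the HS algebroid on a tubular neighbourhood $W\times\rr$ generated by $t^{k+1}\partial_t$ and the fields $X+a(X)t\partial_t$ for $X\in\mathfrak X(W)$. It is nice because $a$ is not exact. Let $M_k(M,W,a)$ be the set of $G_k^0$-conjugacy classes of representations whose linear part is the linear holonomy of $A(a)$. Let $\mathrm{Pois}(M,W,\ff)$ be the set of Poisson structures whose leaves are the components of $M\setminus W$ and the leaves of $\ff=\ker a$, modulo isotopies preserving $W$ and $\ff$.

Suppose that $B-ka\wedge dt/t^{k+1}$ extends to an $A(a)$-symplectic form on $M$. Then \cite[Theorem 7.3]{BW} provides the map $\Phi:M_k(M,W,a)\to\mathrm{Pois}(M,W,\ff)$. We use only one feature of its construction: \emph{$\Phi(\sigma)$ is represented by a symplectic form on an HS algebroid whose holonomy class is $\sigma$.}

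\section{Transverse geometry}\label{sec:transverse}
Let $Q$ be a Poisson structure on $M$ whose degeneracy locus is $W$. A \emph{lift} of $Q$ is an HS algebroid $A$ on which $Q^{-1}$ extends to a symplectic form. In this section, we describe lifts in terms of the Poisson bracket.

\begin{definition}
We say that $Q$ has \emph{order $k+1$} if it has rank $2n$ at every point of $W$, and $\wedge^{n+1}Q$ is locally a nowhere vanishing multivector times the $(k+1)$-st power of a defining function of $W$.
\end{definition}

\subsection{Darboux pairs}
Suppose that $Q$ has order $k+1$. By the splitting theorem \cite{Weinstein}, near a point of $W$ it is the product of a symplectic structure and a Poisson structure on the plane. The latter is $z^{k+1}$ times a non-degenerate bivector, where $z$ is any defining function of its zero curve. Integrating along the level sets of $z$, we find $y$ with $\{y,z\}=z^{k+1}$. We call the resulting coordinates $(y,z,x_1,\dots,x_{2n})$ a \emph{split chart}. The symplectic leaves in $W$ form a codimension one foliation $\ff$, given locally by the level sets of $y$.

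A function $f$ is \emph{basic} if $\{f,g\}\in I^{k+1}$ for every smooth $g$. In a split chart this means that $\partial_{x_i}f\in I^{k+1}$ for all $i$, or equivalently that $f\equiv\sum_{l=0}^kf_l(y)z^l$ modulo $I^{k+1}$. In particular, every basic defining function agrees modulo $I^{k+1}$ with the coordinate $z$ of some split chart. For basic $f$ and $g$, we have
\begin{equation}\label{eq:bracket}
\{f,g\}\equiv z^{k+1}(\partial_yf\,\partial_zg-\partial_zf\,\partial_yg)\pmod{I^{2k+2}}.
\end{equation}

\begin{definition}
A \emph{Darboux pair} is a pair $(y,z)$ of basic functions such that $z$ defines $W$ and $\{y,z\}\equiv z^{k+1}$ modulo $I^{2k+1}$. We consider $y$ modulo $I^k$ and $z$ modulo $I^{k+1}$.

A \emph{transverse symmetry} between open intervals $D$ and $D'$ is a pair $\Psi=(Y,Z)$ of the form
\[
Y=\sum_{l=0}^{k-1}Y_l(y)z^l \pmod{z^k},\qquad Z=\sum_{l=1}^{k}Z_l(y)z^l\pmod{z^{k+1}},
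\]
with coefficients in $C^\infty(D)$, such that $Y_0:D\to D'$ is a diffeomorphism, $Z_1$ is nowhere zero, and
\begin{equation}\label{eq:jac}
\partial_yY\,\partial_zZ-\partial_zY\,\partial_yZ\equiv (Z/z)^{k+1}\pmod{z^k}.
\end{equation}
\end{definition}

Transverse symmetries are the jets of those diffeomorphisms of the plane which preserve $\{z=0\}$ and multiply $z^{k+1}\partial_y\wedge\partial_z$ by $1+O(z^k)$. They form a groupoid under composition, which is computed by Taylor expansion in $z$. The truncations are compatible with composition because $Z$ is divisible by $z$. By \eqref{eq:bracket}, any two germs of Darboux pairs at a point differ by a unique germ of transverse symmetry. Setting $z=0$ in \eqref{eq:jac} gives
\begin{equation}\label{eq:lead}
\partial_yY_0=Z_1^k.
\end{equation}

\subsection{Lifts and their extended holonomy}
\begin{lemma}\label{lem:lifts}
If $Q$ has a lift of order $k+1$, then $Q$ has order $k+1$. If $Q$ has order $k+1$, then $A_z$ is a local lift of $Q$ if and only if $z$ is basic.
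\end{lemma}
\begin{proof}
Let $A$ be a lift, with symplectic form $\omega$. Then $\wedge^{n+1}Q$ is a unit times the determinant of the anchor. At a point of $W$ the anchor has a one-dimensional kernel $K$, and the image of $Q$ is the image of the $\omega$-orthogonal $K^\omega$ under the anchor. Since $K\subset K^\omega$, it has dimension $2n$.

If $A_z$ is a lift, then $dz/z^{k+1}$ is a section of $A_z^*$, so $Q(dz)/z^{k+1}$ is a smooth vector field and $z$ is basic. Conversely, if $z$ is basic, we may assume that it belongs to a split chart. Then $Q$ is non-degenerate in the frame $\partial_y,z^{k+1}\partial_z,\partial_{x_i}$ of $A_z$.
\end{proof}

Fix a lift $A$, and call a Darboux pair $(y,z)$ \emph{adapted} if $z$ is adapted to $A$. If $(Y,Z)$ is a second adapted pair, then $Z=f(z)$ for some $f\in G_k$, and solving \eqref{eq:jac} gives
\begin{equation}\label{eq:Hk}
(Y,Z)=\big(J_f(z)(y+q(z)),\,f(z)\big),\qquad J_f=\frac{(f/z)^{k+1}}{\partial_zf},\qquad q\in\rr[z]/(z^k).
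\end{equation}
These symmetries form a Lie group $H_k$, which contains the dilations
\[
m_s(y,z)=(s^ky,sz),\qquad s\in\rr^*.
\]
Adapted pairs form a locally constant sheaf, and $H_k$ acts simply transitively on its stalks. Hence there is a global adapted pair along $\tW$, and the equation $(y,z)\circ\gamma=R(\gamma)(y,z)$ defines a homomorphism
\[
R:\pi_1(W)\to H_k
\]
covering $\rho$. We call it the \emph{extended holonomy}.

\subsection{Poisson isotopies}
We will need to realize transverse symmetries by automorphisms of $Q$. Let $A$, $(y,z)$ and $R$ be as above, and let $D=y(\tW)$.

\begin{lemma}\label{lem:ham}
Let $\Psi_u$, for $u\in[0,1]$, be a smooth path of transverse symmetries from $D$ to $D$ which starts at the identity and commutes with the image of $R$. Then there is an isotopy $\varphi_u$ of Poisson automorphisms of $Q$, supported in any given neighbourhood of $W$, whose lift to the universal cover satisfies $(y,z)\circ\tilde\varphi_u=\Psi_u(y,z)$.
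\end{lemma}
\begin{proof}
The path is generated by a time-dependent vector field
\[
X_u=\sum_{j=0}^{k-1}z^j\big(a_j(y)\partial_y+b_j(y)z\partial_z\big).
\]
Linearizing \eqref{eq:jac} gives $\partial_ya_j=(k-j)b_j$. These equations say that
\[
X_u=z^{k+1}(\partial_zH_u\,\partial_y-\partial_yH_u\,\partial_z),\qquad H_u=-\sum_{j=0}^{k-1}\frac{a_j(y)}{k-j}\,z^{j-k}.
\]
Transverse symmetries act on functions with a pole of order at most $k$, taken modulo smooth functions. The assignment $H\mapsto X$ is injective and equivariant for this action. Since $X_u$ is invariant under the image of $R$, so is $H_u$. Therefore $H_u(y,z)$ descends to a polar part along $W$. Using a tubular neighbourhood and a cutoff, we represent it by a smooth family of functions $\hat H_u$ on $M\setminus W$ which vanish outside a small compact neighbourhood of $W$.

Locally $\hat H_u=H_u(y,z)+g_u$ with $g_u$ smooth. Since $y$ and $z$ are basic, the Hamiltonian vector field
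\[
V_u=\{\,\cdot\,,\hat H_u\}=\partial_yH_u\,\{\,\cdot\,,y\}+\partial_zH_u\,\{\,\cdot\,,z\}+\{\,\cdot\,,g_u\}
\]
extends smoothly over $W$. It preserves $Q$ by continuity. The definition of a Darboux pair gives
\[
V_u(y)\equiv z^{k+1}\partial_zH_u\pmod{I^k},\qquad V_u(z)\equiv-z^{k+1}\partial_yH_u\pmod{I^{k+1}}.
\]
Thus $V_u$ is tangent to $W$ and acts on the pair $(y,z)$ as $X_u$ does. It has compact support, and its flow $\varphi_u$ has the property that $\Psi_u^{-1}((y,z)\circ\tilde\varphi_u)$ is independent of $u$.
\end{proof}

\begin{lemma}\label{lem:unipotent}
Let $U=(Y,Z)$ be a transverse symmetry of $D$ with $Y_0=y$ and $Z_1=1$. There is a smooth path of transverse symmetries from the identity to $U$ which commutes with every transverse symmetry that commutes with $U$.
\end{lemma}
\begin{proof}
The operator $N=U^*-1$ raises the order of vanishing in $z$. Hence it is nilpotent on $C^\infty(D)[z]/(z^k)$ and on $zC^\infty(D)[z]/(z^{k+1})$. Put
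\[
U^u=\Big(\sum_r\binom ur N^ry,\ \sum_r\binom urN^rz\Big).
\]
This is polynomial in $u$, and it is the $u$-th iterate of $U$ when $u$ is a non-negative integer. Equation \eqref{eq:jac} and the commutation relations are polynomial identities in $u$. They hold at these integers, and therefore for all $u$.
\end{proof}

\section{Existence of lifts}\label{sec:lift}
By Lemma \ref{lem:lifts}, a Poisson structure of order $k+1$ always has local lifts. We now glue them one order at a time. Two germs $z,z'$ of basic defining functions are \emph{$j$-equivalent} if $z'\equiv f(z)$ modulo $I^{j+1}$ for some $f\in G_k$. For $0\leq j\leq k$, let $\Lambda_j$ be the sheaf on $W$ of $j$-equivalence classes, and call its global sections \emph{$j$-lifts}. There is exactly one $0$-lift, and the $k$-lifts are the lifts of $Q$.

Let $\mathcal B_m$ be the sheaf of sections of $L^{-m}$ which have the form $d(y)z^m$ in a split chart. These are the parallel sections of a flat $\ff$-connection determined by $Q$. By the foliated Poincar\'e lemma, the cohomology of $\mathcal B_m$ is the foliated cohomology $H^\bullet_\ff(L^{-m})$.

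We call $\ff$ \emph{unimodular} if it is defined by a closed nowhere vanishing $1$-form, either on $W$ or on a double cover. A \emph{transversely affine structure} on $\ff$ is a maximal atlas of local submersions to $\rr$ which define $\ff$ and differ by affine maps.

\begin{theorem}[Lifting criterion]\label{thm:lift}
A Poisson structure with a lift of order $k+1$ has order $k+1$. Conversely, let $Q$ have order $k+1$.
\begin{enumerate}
\item For $j<k$, a $j$-lift $s$ determines a class $o(s)\in H^1_\ff(L^{-k-j})$ which vanishes if and only if $s$ extends to a $(j+1)$-lift. The extensions then form a torsor over $H^0_\ff(L^{-k-j})$.
\item The $1$-lifts are in bijection with the transversely affine structures on $\ff$.
\item If $\ff$ is not unimodular, then there is at most one $j$-lift for each $j$. In this case the $k$ successive obstructions are invariants of $Q$, and $Q$ has a lift if and only if they all vanish.
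\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence is contained in Lemma \ref{lem:lifts}. Let $z$ belong to a split chart and let $z'\equiv\sum_l Z_l(y)z^l$ be another basic defining function. Then $z'$ is $j$-equivalent to $z$ exactly when $Z_1,\dots,Z_j$ are constant. In that case, if $j<k$, Equation \eqref{eq:bracket} gives
\[
\delta(z',z):=\frac{\{z',z\}}{z'z}\equiv\frac{\partial_yZ_{j+1}}{Z_1}\,z^{k+j}\pmod{I^{k+j+1}}.
\]
This section of $\mathcal B_{k+j}$ vanishes if and only if $z'$ and $z$ are $(j+1)$-equivalent, and every germ of a section arises for some $z'$. For a third $j$-equivalent function, \eqref{eq:bracket} also gives $\delta(z'',z')=\delta(z'',z)-\delta(z',z)$ in $\mathcal B_{k+j}$. Hence the preimage of $s$ in $\Lambda_{j+1}$ is a torsor over the sheaf $\mathcal B_{k+j}$. Taking $o(s)$ to be its class proves (1).

Given a $1$-lift, consider the functions $y|_W$ for all Darboux pairs $(y,z)$ in which $z$ represents it. By \eqref{eq:lead}, they differ by affine maps. Conversely, let $Y_0(y)$ be an affine chart, with its sign chosen so that $\partial_yY_0>0$. Then \eqref{eq:lead} determines a unique $1$-equivalence class inducing this affine structure, namely that of $(\partial_yY_0)^{1/k}z$. This proves (2).

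For (3), we may assume that a $1$-lift exists. Then $H^0_\ff(L^{-m})=0$ for all $m\geq1$ by Lemma \ref{lem:dichotomy}, and the claim follows from (1).
\end{proof}

\subsection{Example: calibrated foliations}
The next construction shows that the first obstruction can be non-zero. It will be used again in Section \ref{sec:nonfibred}.

\begin{proposition}\label{prop:conormal}
Let $\ff=\ker\alpha$ be a cooriented codimension one foliation of a closed manifold $W^{2n+1}$, and let $B$ be a closed $2$-form with $\alpha\wedge B^n$ nowhere zero. Then $W\times S^1$ carries a Poisson structure of order $k+1$ whose degeneracy locus consists of one copy of $(W,\ff)$ if $k$ is odd, and two copies if $k$ is even. It has a lift if and only if $\ff$ is transversely affine.
\end{proposition}
\begin{proof}
Let $p(u)=\cos u/\sin^ku$, defined on $\rr/\pi\zz$ for odd $k$ and on $\rr/2\pi\zz$ for even $k$. Put $\omega=B+d(p\alpha)$. Since $\alpha\wedge d\alpha=0$, the form $d(p\alpha)$ squares to zero. Hence
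\[
\omega^{n+1}=(n+1)\,dp\wedge\alpha\wedge B^n,\qquad dp=-\frac{\sin^2u+k\cos^2u}{\sin^{k+1}u}\,du,
\]
and $\omega$ is symplectic away from the poles of $p$. Near a pole, write $p=\pm t^{-k}$ for a coordinate $t$ on the circle. Locally write $\alpha=e^gdy$, and set $z=e^{-g/k}t$. Then $\omega=B\pm d(z^{-k})\wedge dy$. This is an $A_z$-form, and it is non-degenerate because $\omega^{n+1}$ has a pole of order exactly $k+1$. Thus $\omega^{-1}$ is a smooth Poisson structure of order $k+1$ which induces $\ff$.

If $\ff$ is transversely affine, we take the functions $y$ to be affine charts. The functions $z$ then differ by constant factors, so the $A_z$ glue to a lift. The converse is Theorem \ref{thm:lift}(2).
\end{proof}

\begin{example}
Let $W$ be the unit tangent bundle of a closed oriented hyperbolic surface, and let $\ff$ be the weak stable foliation of the geodesic flow. It is transverse to the circle fibres, so we may take $B$ to be the pullback of the area form. Its Godbillon--Vey class is non-zero by Roussarie's computation \cite{GV}. On the other hand, a cooriented transversely affine foliation satisfies $d\alpha=\xi\wedge\alpha$ with $\xi$ closed, so its Godbillon--Vey class vanishes. We obtain compact Poisson $4$-manifolds which are $b^{k+1}$-symplectic near every point but have no lift.
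\end{example}

\section{Uniqueness of lifts}\label{sec:unique}
We now come to the central result of the paper. For $1\leq m\leq k$, consider the subgroup
\[
\mathrm{Aff}_m=\{cz(1+bz^m)^{-1/m}\mid c\in\rr^*,\ b\in\rr\}\subset G_k.
\]
Note that $\mathrm{Aff}_k$ is the group of linear maps. A representation is \emph{elementary} if it is conjugate to one with values in some $\mathrm{Aff}_m$. Each of these subgroups lifts to $G_{k+1}$, so an algebroid with elementary holonomy has $e(A)=0$.

\begin{theorem}[Rigidity of lifts]\label{thm:unique}
Let $A$ and $A'$ be lifts of a Poisson structure $Q$ of order $k+1$, with linear holonomies $\chi$ and $\chi'$.
\begin{enumerate}
\item If $\ff$ is not unimodular, then $A=A'$.
\item If $A$ is nice and $\chi=\chi'$, then there is an isotopy $\varphi_u$ of Poisson automorphisms of $Q$, supported in any given neighbourhood of $W$, such that $\varphi_0=\mathrm{id}$ and $\varphi_1^*A=A'$.
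\item If $A$ is nice and its holonomy is not elementary, then $\chi=\chi'$. In particular, this holds if $A$ is nice and $Q$ has non-zero symplectic variation.
\end{enumerate}
\end{theorem}

Part (1) is Theorem \ref{thm:lift}(3). For the rest of the proof, we therefore assume that $\ff$ is unimodular and that $A$ is nice.

\subsection{Normal forms}
Choose global Darboux pairs $(y,z)$ and $(y',z')$ along $\tW$ which are adapted to $A$ and $A'$ and induce the same coorientation. Let $R$ and $R'$ be the extended holonomies.

Let $\theta:\tW\to\rr$ be a primitive of the closed form defining $\ff$. The flow of a vector field on which this form equals $1$ identifies $\tW$ with $\theta^{-1}(0)\times\rr$. Hence the fibres of $\theta$ are connected, and they are the leaves in $\tW$. It follows that $y$ and $y'$ identify the leaf space with open intervals $D$ and $D'$. The Taylor coefficients of $(y',z')$ with respect to $(y,z)$ are constant along the leaves. Thus $(y',z')=\Psi(y,z)$ for a single transverse symmetry $\Psi=(Y,Z)$ from $D$ to $D'$, and
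\begin{equation}\label{eq:equiv}
\Psi\circ R(\gamma)=R'(\gamma)\circ\Psi\qquad\text{for all }\gamma\in\pi_1(W).
\end{equation}
We write $h=Z_1$, which is a positive function on $D$.

Since $A$ is nice, there is a square $\gamma_0\in\pi_1(W)$ with $\mu=\chi(\gamma_0)>1$. Put $\mu'=\chi'(\gamma_0)>0$ and $\kappa=\mu'/\mu$.

\begin{lemma}\label{lem:normal}
The pairs can be chosen so that $R(\gamma_0)=m_\mu$, and so that $R'(\gamma_0)=m_{\mu'}$ if $\mu'\neq1$. Then $D$ is $(0,\infty)$ or $(-\infty,0)$, and every $R(\gamma)$ satisfies $q(0)=0$ in the notation of \eqref{eq:Hk}.
\end{lemma}
\begin{proof}
The first claim is Poincar\'e's linearization argument. Suppose that the $G_k$-part of $R(\gamma_0)$ is linear modulo $z^{l}$, where $l\geq2$. Conjugating by $z+bz^l$ changes its $z^l$ coefficient by $b(\mu^l-\mu)$, so by induction it can be made linear. Next, conjugating by $(y+bz^l,z)$, where $0\leq l<k$, changes the $z^l$ coefficient of $q$ by $b(\mu^{l-k}-1)$, so $q$ can be removed. These conjugations preserve the coorientation. The same argument applies to $R'(\gamma_0)$.

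Being a square, $\gamma_0$ acts on $\theta$ by a translation. It acts on $D$ by $y\mapsto\mu^ky$, so this translation is non-trivial and has no fixed point. Hence $D$ is a dilation-invariant interval which misses $0$, and so it is a half-line ending at $0$. Every $R(\gamma)$ acts on $D$ by an affine bijection, which must fix the endpoint.
\end{proof}

Fix $\gamma\in\pi_1(W)$. Let $R(\gamma)$ and $R'(\gamma)$ be given as in \eqref{eq:Hk} by $(f,q)$ and $(g,p)$, respectively. The components of \eqref{eq:equiv} are
\begin{align}
Y\big(J_f(z)(y+q(z)),f(z)\big)&\equiv J_g(Z)\big(Y+p(Z)\big)&&\pmod{z^k},\label{eq:Y}\\
Z\big(J_f(z)(y+q(z)),f(z)\big)&\equiv g(Z)&&\pmod{z^{k+1}}.\label{eq:Z}
\end{align}
The linear term of \eqref{eq:Z} reads
\begin{equation}\label{eq:h}
\chi(\gamma)\,h(\chi(\gamma)^ky)=\chi'(\gamma)\,h(y).
\end{equation}

\subsection{The limit at infinity}
The next lemma eliminates the unknown functions $Z_2,\dots,Z_k$ from \eqref{eq:Z}. Write $\hat f=f/\chi(\gamma)$ and $\hat g=g/\chi'(\gamma)$.

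\begin{lemma}\label{lem:limit}
For every $\gamma$ and every $y\in D$ we have, modulo $z^{k+1}$,
\begin{equation}\label{eq:limit}
h\big(J_{\hat f}(z)y\big)\hat f(z)=\begin{cases}\hat g(h(y)z)&\text{if }\kappa=1,\\ h(y)z&\text{if }\kappa\neq1.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $g_0$ be the $G_k$-part of $R'(\gamma_0)$. Its iterates have the form
\[
g_0^i(w)=(\mu')^i\Big(w+\sum_{l=2}^kc_l(i)w^l\Big),
\]
where $c_l=0$ if $\mu'\neq1$, and where $c_l$ is a polynomial in $i$ if $\mu'=1$, since $g_0$ is then unipotent. Define $E_i(y,z)=\kappa^{-i}Z(\mu^{ki}y,z)$. Equation \eqref{eq:Z} for $\gamma_0^i$ gives
\[
E_i(y,z)=\mu^i\Big(Z(y,\mu^{-i}z)+\sum_{l=2}^kc_l(i)Z(y,\mu^{-i}z)^l\Big).
\]
Therefore $E_i\to h(y)z$ as $i\to\infty$, where the coefficients converge locally uniformly with all their derivatives. Replacing $y$ by $\mu^{ki}y$ in \eqref{eq:Z}, we obtain
\[
E_i\big(J_f(z)(y+\mu^{-ki}q(z)),f(z)\big)=\kappa^{-i}g\big(\kappa^iE_i(y,z)\big).
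\]
The left side converges to $h(J_f(z)y)f(z)$. For fixed $y$, the elements $E_i(y,\cdot)$ converge in the group $G_k$. Hence the elements $\kappa^{-i}g(\kappa^iw)$ also converge in $G_k$, to a limit $g_\infty$ satisfying
\[
h(J_f(z)y)f(z)=g_\infty(h(y)z).
\]
If $\kappa=1$, then $g_\infty=g$. If $\kappa\neq1$, the coefficient of $w^l$ in $\kappa^{-i}g(\kappa^iw)$ is a constant times $\kappa^{i(l-1)}$, which for $l\geq2$ can only converge to zero. So $g_\infty(w)=\chi'(\gamma)w$. Finally, $J_f=\chi(\gamma)^kJ_{\hat f}$, so by \eqref{eq:h} the left side equals $\chi'(\gamma)h(J_{\hat f}(z)y)\hat f(z)$.
\end{proof}

We record the first non-linear term of \eqref{eq:limit}. If $\hat f=z+cz^{m+1}+\cdots$ with $1\leq m\leq k-1$, then $J_{\hat f}=1+(k-m)cz^m+\cdots$, and so
\begin{equation}\label{eq:expand}
h\big(J_{\hat f}(z)y\big)\hat f(z)=hz+c\,\big(h+(k-m)y\,\partial_yh\big)z^{m+1}+\cdots.
\end{equation}

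\subsection{Recovering the linear holonomy}
\begin{proof}[Proof of Theorem \ref{thm:unique}(3)]
Suppose that $\kappa=1$. Then \eqref{eq:h} gives $h(\mu^ky)=h(y)$, so $h$ is bounded above and below by positive constants. Applying \eqref{eq:h} to all powers of an arbitrary $\gamma$ shows that $\chi'(\gamma)=\chi(\gamma)$.

It remains to show that $\rho$ is elementary if $\kappa\neq1$. This is clear if every $\rho(\gamma)$ is linear. Otherwise, for some $\gamma$ we have $\hat f=z+cz^{m+1}+\cdots$ with $c\neq0$ and $1\leq m\leq k-1$. By \eqref{eq:limit} and \eqref{eq:expand}, $h+(k-m)y\,\partial_yh=0$, so $h$ is a constant multiple of $|y|^{-1/(k-m)}$.

Now let $\gamma$ be arbitrary. With this $h$, Equation \eqref{eq:limit} says that $(\hat f/z)^{k-m}\equiv J_{\hat f}$ modulo $z^k$. Equivalently,
\[
\partial_z\hat f\equiv(\hat f/z)^{m+1}\pmod{z^k}.
\]
Thus $\partial_z(\hat f^{-m})=-mz^{-m-1}(1+O(z^k))$, and integrating gives $\hat f^{-m}=z^{-m}+b+O(z^{k-m})$ for a constant $b$. Hence $\hat f\equiv z(1+bz^m)^{-1/m}$ modulo $z^{k+1}$, and $\rho$ takes values in $\mathrm{Aff}_m$.
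\end{proof}

\subsection{Recovering the algebroid}
We now assume that $\chi=\chi'$. Then $\kappa=1$ and $R(\gamma_0)=R'(\gamma_0)=m_\mu$. Hence, for $s=\mu^i$ with $i\in\zz$,
\begin{equation}\label{eq:homog}
Y(s^ky,z)=s^kY(y,z/s),\qquad Z(s^ky,z)=sZ(y,z/s).
\end{equation}
In particular, $Y_0$ is an increasing map commuting with the dilation by $\mu^k$, so $D'=D$. The following companion to Lemma \ref{lem:limit} controls the remaining part of the extended holonomy.

\begin{lemma}\label{lem:residues}
For every $\gamma$ and every $y\in D$ we have, modulo $z^k$,
\begin{equation}\label{eq:q}
h\big(J_f(z)y\big)^kJ_f(z)\,q(z)=J_g(h(y)z)\,p(h(y)z).
\end{equation}
\end{lemma}
\begin{proof}
Replace $y$ by $s^ky$ in \eqref{eq:Y} and apply \eqref{eq:homog}. Writing $w=sZ(y,z/s)$, we get
\[
s^kY\big(J_f\,(y+s^{-k}q),\,f/s\big)=s^kJ_g(w)Y(y,z/s)+J_g(w)p(w).
\]
Since $q(0)=0$, both sides are Laurent polynomials in $s$ with coefficients in $C^\infty(D)[z]/(z^k)$. They agree for infinitely many $s$, so we may compare their constant terms.

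The left side is the finite sum
\[
\sum_{l=0}^{k-1}\sum_{r\geq0}\frac{s^{k-l-kr}}{r!}\,(\partial_y^rY_l)(J_fy)\,(J_fq)^rf^l.
\]
The exponent of $s$ vanishes only for $(l,r)=(0,1)$. By \eqref{eq:lead}, this term is the left side of \eqref{eq:q}.

On the right, $w$ and $Y(y,z/s)$ are polynomials in $s^{-1}$ in which the coefficient of $s^{-j}$ is divisible by $z^j$. The same is then true of $J_g(w)Y(y,z/s)$, so its $s^{-k}$ coefficient vanishes modulo $z^k$. The constant term of $J_g(w)p(w)$ is the right side of \eqref{eq:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(2)]
Let $\Psi^{\mathrm{lin}}=(Y_0(y),h(y)z)$, which is a transverse symmetry of $D$ by \eqref{eq:lead}. We claim that we can arrange that $R=R'$, and that $\Psi^{\mathrm{lin}}$ is joined to the identity by a smooth path of symmetries commuting with the image of $R$. There are two cases.

\emph{The function $h$ is constant.} Replacing $(y',z')$ by $m_{1/h}(y',z')$ preserves our normalizations and makes $h=1$. Then $Y_0=y$ by \eqref{eq:lead} and \eqref{eq:homog}, so $\Psi^{\mathrm{lin}}$ is the identity. Equation \eqref{eq:limit} gives $f=g$, and then \eqref{eq:q} gives $q=p$. Hence $R=R'$.

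\emph{The function $h$ is not constant.} Since $h(\mu^ky)=h(y)$, it attains a maximum $h_+$ and a minimum $h_-$, with $0<h_-<h_+$. Suppose that $\hat f=z+cz^{m+1}+\cdots$ and $\hat g=z+c'z^{m+1}+\cdots$ for some $1\leq m\leq k-1$. By \eqref{eq:limit} and \eqref{eq:expand},
\[
c\,\big(h+(k-m)y\,\partial_yh\big)=c'h^{m+1}.
\]
Evaluating at the extrema gives $c=c'h_+^m=c'h_-^m$, so $c=c'=0$. By induction on $m$, we get $f=g=\chi(\gamma)z$. By \eqref{eq:h}, Equation \eqref{eq:q} now reads $h(y)^kq(z)=p(h(y)z)$. So the coefficients of $q$ and $p$ satisfy $h(y)^{k-l}q_l=p_l$ for $l<k$, which forces $q=p=0$. Hence $R(\gamma)=R'(\gamma)=m_{\chi(\gamma)}$.

In this case, \eqref{eq:equiv} shows that $Y_0$ commutes with all the dilations $y\mapsto\chi(\gamma)^ky$. So do the diffeomorphisms $Y^u=(1-u)y+uY_0(y)$ of $D$. The symmetries $(Y^u,(\partial_yY^u)^{1/k}z)$ form the required path, and the claim follows.

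Since $R=R'$, Equation \eqref{eq:equiv} says that $\Psi$ commutes with the image of $R$. So does $U=(\Psi^{\mathrm{lin}})^{-1}\Psi$, to which Lemma \ref{lem:unipotent} applies. Multiplying the two paths, we join the identity to $\Psi$ through symmetries commuting with the image of $R$. Lemma \ref{lem:ham} then gives a Poisson isotopy with $(y,z)\circ\tilde\varphi_1=(y',z')$. Therefore $\varphi_1^*A=A'$.
\end{proof}

\subsection{Examples: non-isotopic lifts}
Let $(a,B)$ be a cosymplectic structure on $W$, and let $t$ be the linear coordinate on $W\times\rr$. The first example shows that both hypotheses of Theorem \ref{thm:unique}(2) are needed.

\begin{example}
Let $\omega=B+k\,t^{-k-1}dt\wedge a$. For a polynomial $v(t)$ with $v(0)=0$, let $A^v$ be the HS algebroid generated by $t^{k+1}\partial_t$ and the fields $X+a(X)v(t)\partial_t$. Its dual is generated by $T^*W$ and $\tau=t^{-k-1}(dt-v(t)a)$. Since $\omega=B+k\,\tau\wedge a$, every $A^v$ is a lift of $\omega^{-1}$. The choices $v=t$ and $v=2t$ give nice lifts with different linear holonomy. For $k\geq2$, the choices $v=0$ and $v=t^2$ give non-isotopic lifts whose linear holonomy is trivial.
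\end{example}

The second example shows that each of the non-abelian groups $\mathrm{Aff}_m$ must be excluded in Theorem \ref{thm:unique}(3).

\begin{example}
Let $1\leq m\leq k-1$, and let $\eta$ be a $1$-form which is closed but not exact for $d+m\,a\wedge$. Such forms exist on the mapping torus of the cat map when $a$ is suitably scaled \cite[Section 3.1 and Appendix B]{BW}. Put
\[
\tau=\frac{dt-ta-t^{m+1}\eta}{t^{k+1}},\qquad \tau'=\frac{dt+\frac{m}{k-m}\,ta}{t^{k+1}},\qquad \zeta=ka+(k-m)t^m\eta.
\]
Together with $T^*W$, the forms $\tau$ and $\tau'$ generate the duals of two nice HS algebroids. The first has non-abelian holonomy in $\mathrm{Aff}_m$, and the holonomy of the second consists of linear maps. A direct computation gives
\[
\tau\wedge\zeta=\tau'\wedge\zeta=-d(t^{-k}a+t^{m-k}\eta).
\]
Hence $B+\tau\wedge\zeta$ is symplectic near $W$ for both algebroids.
\end{example}

\section{The Torelli theorem}\label{sec:torelli}
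We now return to the map $\Phi$ of Section \ref{sec:Phi}.

\begin{theorem}[Torelli theorem]\label{thm:torelli}
Let $k\geq1$ and let $W\subset M$ be a compact connected hypersurface.
\begin{enumerate}
\item Let $(A,\omega)$ and $(A',\omega')$ be nice HS symplectic structures of order $k+1$ with the same linear holonomy. Their Poisson structures are related by an isotopy of $(M,W)$ if and only if the symplectic algebroids are.
\item The map $\Phi:M_k(M,W,a)\to\mathrm{Pois}(M,W,\ff)$ is injective.
\item The map which sends $\sigma\in M_k(M,W,a)$ to the germ of $\Phi(\sigma)$ along $W$, taken up to arbitrary Poisson diffeomorphism, has countable fibres.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\psi_u$ be an isotopy of $(M,W)$ such that $\psi_1$ carries the first Poisson structure $Q$ to the second. Then $\psi_1^*A'$ is a lift of $Q$, and by Section \ref{sec:hol} it has the same linear holonomy as $A$. Theorem \ref{thm:unique}(2) gives a Poisson isotopy with $\varphi_1^*A=\psi_1^*A'$. The isotopy $\psi_u\circ\varphi_u^{-1}$ then carries $(A,\omega)$ to $(A',\omega')$. The converse is clear, so (1) holds.

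The classes $\Phi(\sigma)$ and $\Phi(\sigma')$ are represented on nice algebroids with holonomy classes $\sigma$ and $\sigma'$, which have the same linear part. If $\Phi(\sigma)=\Phi(\sigma')$, then these algebroids are isotopic by (1). Hence $\sigma=\sigma'$, which proves (2).

For (3), fix a germ $Q$. For each $\sigma$ in the fibre over $Q$, choose a Poisson diffeomorphism $\psi_\sigma$ from the germ of $\Phi(\sigma)$ to $Q$, together with a lift to the universal cover. This determines an automorphism of $\pi_1(W)$ and a sign recording the action on coorientations. There are countably many such data, since $\pi_1(W)$ is finitely generated. If $\sigma$ and $\sigma'$ give the same data, then $\psi_{\sigma'}^{-1}\psi_\sigma$ preserves holonomy classes by Section \ref{sec:hol}. Applying Theorem \ref{thm:unique}(2) in a neighbourhood of $W$ gives $\sigma=\sigma'$.
\end{proof}

\subsection{Example: mapping tori}
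Let $T(\phi)$ be the mapping torus of a symplectomorphism $\phi$ of a compact symplectic manifold $N$. Take $M=T(\phi)\times S^1$, $a=\lambda\,d\theta$ and $k=3$. By \cite[Corollary 7.6]{BW}, the domain of $\Phi$ is
\[
\big(H^1(N)_{e^\lambda}\times H^1(N)_{e^{2\lambda}}\big)/\rr_{>0},
\]
where the subscripts denote eigenspaces of $\phi_*$ and the action has weights $-1$ and $-2$. The symplectic variation of $\Phi(\eta_1,\eta_2)$ is $\eta_2\wedge\eta_1$, up to a positive factor.

In the six-dimensional family of \cite[Example 7.7]{BW}, the domain is $S^{g_1+g_2-1}\cup\{0\}$. The variation is constant along the arcs $\{(\eta_1,c\eta_2)\mid c>0\}$, and it vanishes when either entry is zero. By Theorem \ref{thm:torelli}, all members of this family are nevertheless distinct.

The difference is greater in dimension $4$. Let $N$ be a surface of genus $g$, and let $\phi$ act on $H^1(N)$ as a sum of $g$ copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Take $e^\lambda$ to be the larger eigenvalue. Then $H^1(N)_{e^{2\lambda}}=0$, so the variation vanishes identically. Yet $\Phi$ is injective on its domain $S^{g-1}\cup\{0\}$.

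\section{Hypersurfaces which are not mapping tori}\label{sec:nonfibred}
By Theorem \ref{thm:lift}, the foliation induced by an HS symplectic form is transversely affine. This is much weaker than being defined by a closed $1$-form, as the following result shows.

\begin{theorem}\label{thm:nonfibred}
For all $k,n\geq1$, there is a closed HS symplectic manifold of dimension $2n+2$ and order $k+1$ such that no finite cover of any component of the hypersurface fibres over $S^1$. The hypersurface and its foliation are coorientable, and the hypersurface is connected if $k$ is odd.
\end{theorem}

\subsection{Arnold's cat map with a handle}
Take the annulus $[0,1]\times\rr/\zz$, with coordinates $(v,s)$, and add a handle inside a small disc. This gives an oriented surface $\Sigma$ of genus one with two boundary circles. Since $ds$ is exact on the disc, there is a closed $1$-form $\xi$ on $\Sigma$ which equals $ds$ near the boundary. Let $P=\Sigma\times\rr/\zz$, with coordinate $w$ on the second factor, and define
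\[
W_0=P/\big((1,x)\sim(0,\Gamma x)\big),\qquad\Gamma(s,w)=(2s+w,\,s+w).
\]
This is a closed oriented $3$-manifold. We write $T\subset W_0$ for the image of $\partial P$. Without the handle, $W_0$ would be the mapping torus of $\Gamma$.

\begin{lemma}\label{lem:foliation}
The manifold $W_0$ carries a cooriented transversely affine foliation $\ff$ and a closed $2$-form $B$ which is positive on the leaves.
\end{lemma}
\begin{proof}
Let $\varphi$ be the golden ratio and consider the closed nowhere vanishing form $\alpha_P=dw+\varphi\,\xi$ on $P$. We have
\[
\Gamma^*(dw+\varphi\,ds)=\varphi^2(dw+\varphi\,ds).
\]
Hence $\ker\alpha_P$ descends to a smooth cooriented foliation $\ff$ of $W_0$, and the local primitives of $\alpha_P$ form an affine atlas.

Choose a collar $(-\epsilon,\epsilon)\times T$, with first coordinate $v$, on which $\ff$ is spanned by $\partial_v$ and a constant line field on $T$. Let $\zeta$ be a constant $1$-form on $T$ which is non-zero on this line field. Let $b(v)$ be a smooth function which is positive for $|v|<\epsilon$ and zero otherwise. For the appropriate sign of $\zeta$, the closed form $B_1=b(v)\,dv\wedge\zeta$ is positive on $\ff$ throughout the collar. Let $B_0$ be the pullback to $P$ of a non-negative $2$-form on $\Sigma$ which vanishes near $\partial\Sigma$ and is positive outside the collar. It is closed, and $\ff$ is transverse to the circle fibres of $P$. So $B=B_0+B_1$ is as required.
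\end{proof}

\begin{lemma}\label{lem:nofibre}
Let $\widehat W$ be a connected finite cover of $W_0$. No surjection $\pi_1(\widehat W)\to\zz$ has finitely generated kernel.
\end{lemma}
\begin{proof}
Let $s_0,w_0\in H_1(T)$ be the classes of the coordinate circles at $v=0$, and let $s_1,w_1$ be those at $v=1$. The gluing gives $s_1=2s_0+w_0$ and $w_1=s_0+w_0$. Therefore
\begin{equation}\label{eq:glue}
s_0=w_1-w_0,\qquad s_1=2w_1-w_0.
\end{equation}

Let $u\in H^1(\widehat W,\rr)$. Write $P_i$ for the pieces of $\widehat W$ covering $P$, and $T_e$ for the tori covering $T$. Let $d_i$ and $d_e$ be their degrees. Since $H_1(T_e,\rr)\cong H_1(T,\rr)$, the class $u$ gives a linear function $u_e$ on $H_1(T,\rr)$. Choose $N>0$ such that every lift of the $N$-fold circle fibre of $P$ is closed. The lifts lying in $P_i$ are freely homotopic, and we write $Nx_i$ for the value of $u$ on them.

Let $\partial_0P_i$ and $\partial_1P_i$ be the sets of boundary tori of $P_i$ over $v=0$ and $v=1$. Then $u_e(w_0)=x_i$ for $e\in\partial_0P_i$, and $u_e(w_1)=x_i$ for $e\in\partial_1P_i$. Stokes' theorem on the preimage of $\Sigma\times\{0\}$ in $P_i$ gives
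\[
\sum_{e\in\partial_0P_i}d_e\,u_e(s_0)=\sum_{e\in\partial_1P_i}d_e\,u_e(s_1).
\]
The degrees on each side add up to $d_i$. Let $i(e)$ label the piece on the other side of $T_e$. Substituting \eqref{eq:glue}, we obtain
\[
3d_i\,x_i=\sum_{e\in\partial_0P_i}d_e\,x_{i(e)}+\sum_{e\in\partial_1P_i}d_e\,x_{i(e)}.
\]
Hence $3\max_i|x_i|\leq2\max_i|x_i|$, and all the $x_i$ vanish.

The group $\pi_1(W_0)$ is an HNN extension of $\pi_1(P)=\pi_1(\Sigma)\times\zz$, so it contains $\pi_1(P)$. Thus $\pi_1(\widehat W)$ contains $F\times N\zz$ for a non-abelian free group $F$. By the above, the kernel of any homomorphism to $\zz$ contains $[F,F]\times N\zz$, and so it is not the fundamental group of a surface. However, by Stallings' theorem \cite{Stallings}, if a surjection from a compact $3$-manifold group onto $\zz$ has finitely generated kernel, then this kernel is the fundamental group of a surface.
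\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonfibred}]
Let $W=W_0\times\mathbb{CP}^{n-1}$. Pull back the foliation of Lemma \ref{lem:foliation}, and add the Fubini--Study form to $B$. Proposition \ref{prop:conormal} gives an HS symplectic structure of order $k+1$ on $W\times S^1$, whose hypersurface consists of one or two copies of $W$. A fibration of a connected finite cover of $W$ over $S^1$ would give a surjection from some $\pi_1(\widehat W)$ onto $\zz$ with finitely generated kernel. This contradicts Lemma \ref{lem:nofibre}.
\end{proof}

\begin{remark}
A compact $b^{2m}$-symplectic manifold admits a symplectic form \cite{GMW}. This fails for HS symplectic manifolds of even order. Indeed, Friedl and Vidussi \cite{FV} proved that a closed oriented $3$-manifold fibres over the circle if its product with $S^1$ is symplectic. Hence $W_0\times S^1$ has no symplectic form, although it is HS symplectic of every order at least $2$.
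\end{remark}

\section{Open questions}\label{sec:questions}
Two problems are not settled by our methods. First, when $\ff$ is unimodular, the higher obstructions of Theorem \ref{thm:lift} may depend on the earlier choices, and Theorem \ref{thm:unique} does not compare two lifts if neither is nice.

\begin{question}
For unimodular $\ff$, is there a lifting criterion which involves no choices? What are the isotopy classes of lifts with trivial linear holonomy?
\end{question}

Second, in Theorem \ref{thm:nonfibred} the leafwise symplectic form extends to the closed form $B$, so its symplectic variation is zero.

\begin{question}
Can a compact HS symplectic manifold have non-zero symplectic variation along a hypersurface which has no fibred finite cover?
\end{question}

\appendix
\section{Transversely affine foliations}
We use three classical facts about a smooth cooriented codimension one foliation of a closed connected manifold, all of which are proved in \cite{CC}.
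\begin{itemize}
\item (Reeb) A compact leaf with trivial holonomy has a neighbourhood foliated as a product.
\item (Haefliger) The union of the compact leaves is closed.
\item (Sacksteder) A minimal set which is neither a compact leaf nor the whole manifold contains a leaf with non-trivial linear holonomy.
\end{itemize}

\begin{lemma}\label{lem:dichotomy}
Suppose that $Q$ has a $1$-lift and that $H^0_\ff(L^{-m})\neq0$ for some $m\geq1$. Then $\ff$ is unimodular.
\end{lemma}
\begin{proof}
By \eqref{eq:lead}, the $1$-lift provides charts $(y|_W,\,z\bmod I^2)$ whose transition maps have the form $(y,z)\mapsto(c^ky+b,cz)$ with $b$ and $c$ constant. After passing to a double cover, we may assume that $\ff$ is cooriented and that $c^k>0$. Let $\delta=d(y)z^m$ be a non-zero global section of $\mathcal B_m$. Its support is closed, saturated and non-empty, so it contains a minimal set $S$.

In a chart centred on a leaf, the holonomy of a loop in that leaf is $y\mapsto c^ky$, and we have $d(y)=c^md(c^ky)$ for small $y$. If the holonomy is non-trivial, we may reverse the loop to ensure that $|c|<1$. Iterating then shows that $d$ vanishes near $0$. Hence every leaf in the support of $\delta$ has trivial holonomy. By Sacksteder's theorem, $S$ is either all of $W$ or a compact leaf.

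Suppose that $S=W$. The zero set of $\delta$ is closed, saturated and proper, so it is empty. The forms $|d(y)|^{k/m}dy$ then glue to a closed nowhere vanishing $1$-form defining $\ff$.

Suppose that $S$ is a compact leaf. Let $O$ be the union of the compact leaves with trivial holonomy. It contains $S$, and it is open by Reeb stability. A leaf in its closure is compact by Haefliger's theorem. If such a leaf had non-trivial holonomy, its holonomy group would contain a linear contraction. All other nearby leaves would then accumulate on it and be non-compact, which is impossible in the closure of $O$. So $O$ is closed, and $O=W$. Therefore $\ff$ is given by the fibres of a fibration over $S^1$, and it is defined by a closed $1$-form.
\end{proof}

\end{document}
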